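\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\sm}{\wedge}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coind}{coind}
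\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}

\title{Detecting Equivariant Spectra\\ for Profinite and Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the compact Hausdorff groups for which geometric fixed points detect equivalences of equivariant spectra. Rationally they are the groups of finite dimension. Integrally one must also exclude infinite pro-$p$ subgroups, so detection fails for $\zz_p$, although it holds for bounded below spectra over every $p$-adic analytic group. We also calculate the injective dimension of rational Mackey functors for all profinite groups: there is an Adams short exact sequence precisely when the group is second countable.
\end{abstract}

\tableofcontents

\section{Introduction}

Equivariant cohomology theories are usually studied one subgroup at a time. Each closed subgroup $K$ of a compact Lie group $G$ gives a geometric fixed point functor $\phi^K$ from $G$-spectra to spectra, and a map $f$ is an equivalence as soon as every $\phi^K f$ is. This form of the Whitehead theorem underlies most structural results in the subject, from the construction of algebraic models to the description of $G$-spectra by gluing. It is proved by induction over the subgroups of $G$. For the $p$-adic integers $\zz_p$, whose subgroups $p^n\zz_p$ descend for ever, the induction has nowhere to start.

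Barnes \cite{Bar11} found an algebraic model and an Adams short exact sequence for rational $\zz_p$-spectra, and proposed carrying the theory to all compact Hausdorff groups. Such a theory needs two basic tools. Firstly we need to know whether a $G$-spectrum is still detected by its geometric fixed points. Secondly we need to know how much homological algebra is required to calculate maps, that is, we need the injective dimension of the algebraic model.

Both questions have been studied for profinite groups. Barnes and Sugrue \cite{BS24} modelled rational $G$-spectra by sheaves on the space of subgroups, and Balchin, Barnes and Barthel \cite{BBB24} made this equivalence monoidal. Detection for rational spectra over a profinite group follows from this work. Integrally, \cite{BBB24} proves a nilpotence theorem and records detection as an open question. For the second question, \cite{BS24} states a formula in terms of the Cantor--Bendixson rank of the space of subgroups, and conjectures that the dimension is infinite in the cases that the formula leaves out.

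In this paper we answer both questions. Subgroups are always closed and finite generation is meant topologically. For a non-equivariant ring spectrum $E$, we say that \textbf{geometric fixed points detect $E$-modules} if an $E$-module $X$ in $G$-spectra is zero whenever $\phi^K X=0$ for all $K \leqslant G$. The answer depends on the chromatic height of $E$.

\begin{mainthm}\label{thm:A}
Let $G$ be a compact Hausdorff group and $E$ a non-zero $p$-local ring spectrum. If $G$ has infinite dimension, then geometric fixed points do not detect $E$-modules. If $G$ has finite dimension, then the following hold.
\begin{enumerate}
\item If $E$ is rational, they detect $E$-modules.
\item If $K(n)_*E \neq 0$ for some $0<n<\infty$, they detect $E$-modules if and only if $G$ has no infinite pro-$p$ subgroup.
\item Let $E$ be an $H\zz$-algebra that is not rational. They detect $E$-modules if every pro-$p$ subgroup of $G$ is $p$-adic analytic. They do not if some pro-$p$ subgroup of $G$ is not finitely generated.
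\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:B}
Geometric fixed points detect $G$-spectra if and only if $G$ has finite dimension and has no infinite pro-$p$ subgroup for any prime $p$. For profinite $G$, this says that every Sylow subgroup is finite.

Let $G$ be profinite. If each Sylow $p$-subgroup is $p$-adic analytic, then geometric fixed points detect bounded below $G$-spectra. If some pro-$p$ subgroup is not finitely generated, then they do not detect even connective $G$-spectra.
\end{maincor}

Part 3 of the theorem and the second half of the corollary leave one case undecided. It concerns pro-$p$ groups that are not $p$-adic analytic but have all subgroups finitely generated. Whether such a group exists is an old question of Lubotzky and Mann (see \cite{Sha00}), and we know of no example.

For the second question, the \textbf{weight} of an infinite profinite group is the number of its open normal subgroups. We write $\upi_*X$ for the graded homotopy Mackey functor of $X$.

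\begin{mainthm}\label{thm:C}
Let $G$ be an infinite profinite group. The category of rational $G$-Mackey functors has injective dimension $n+1$ if $G$ has weight $\aleph_n$ with $n$ finite, and has infinite injective dimension otherwise. There is a short exact sequence
$$
0 \longrightarrow \Ext^1(\upi_*\Sigma X,\upi_* Y) \longrightarrow [X,Y]^G \longrightarrow \Hom(\upi_* X,\upi_* Y) \longrightarrow 0
$$
for all rational $G$-spectra $X$ and $Y$ if and only if $G$ is second countable.
\end{mainthm}

So the short exact sequence of \cite{Bar11} is available for $GL_n(\zz_p)$, the Morava stabiliser groups and the absolute Galois group of $\qq$. Theorem \ref{thm:C} disproves the conjecture of \cite{BS24}. It also contradicts the formula stated there, as we explain at the end of section \ref{sec:mackey}.

Several of our ideas have precedents. The counterexamples are infinite smash products, modelled on the behaviour of non-noetherian rings found by Keller \cite{Kel94}, Neeman \cite{Nee00} and Dwyer and Palmieri \cite{DP08}. The closest earlier work is that of Clausen and Mathew \cite[Section 4.1]{CM21}. They show that sheaves of spectra on the classifying topos of $\zz_p$ need not be hypercomplete, whereas sheaves of complexes are hypercomplete for groups of finite cohomological dimension. Our example for $\zz_p$ is a relative of theirs, and lemma \ref{lem:free} is a form of their nilpotence argument. Fuhrmann \cite{Fuh26} relates their results to Borel complete spectra. These results concern the trivial subgroup. The main step in our positive results is to isolate one subgroup from the uncountably many that $G$ may have, which we do with the Baire category theorem. Related questions for permutation modules are studied in \cite{BG25} and \cite{Xu26}. The lower bound in theorem \ref{thm:C} rests on a theorem of Osofsky \cite{Oso70}.

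\subsection*{Organisation}

Section \ref{sec:spectra} sets up $G$-spectra and geometric fixed points, and section \ref{sec:examples} constructs the spectra that they fail to detect. For the positive results we reduce to pro-$p$ groups in section \ref{sec:reduction}, and from there to free spectra in section \ref{sec:free}. Theorem \ref{thm:A} and corollary \ref{cor:B} are proved in section \ref{sec:proof}. Theorem \ref{thm:C} is proved in section \ref{sec:mackey}, which can be read on its own. Section \ref{sec:relations} looks at some particular groups.

\section{A category of \texorpdfstring{$G$}{G}-spectra for compact groups}\label{sec:spectra}

Let $G$ be a compact Hausdorff group and let $\ncal(G)$ be the set of normal subgroups $N$ such that $G/N$ is a Lie group. This set is closed under finite intersections, and $G$ is the limit of the groups $G/N$. The \textbf{dimension} of $G$ is the supremum of their dimensions. If the supremum is finite and is attained at $N_0$, then $N_0/N$ is finite for all $N \leqslant N_0$ in $\ncal(G)$, so $N_0$ is profinite.

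For a compact Lie group $L$, let $\Sp_L$ be the $\infty$-category of genuine $L$-spectra. We use its standard properties freely, see \cite{LMS86}. In particular, geometric fixed points detect $L$-spectra.

\begin{definition}
The category $\Sp_G$ of \textbf{$G$-spectra} is the colimit of the categories $\Sp_{G/N}$, for $N \in \ncal(G)$, along the inflation functors. The colimit is taken in presentably symmetric monoidal stable $\infty$-categories.
\end{definition}

For profinite $G$ this agrees with the category of Fausk \cite{Fau08} used in \cite{Bar11}, by \cite[Theorem A]{BBB24}. We leave inflation out of the notation, write $S$ for the sphere spectrum and $D$ for the dual. The restriction functors of the Lie quotients induce a symmetric monoidal, colimit-preserving functor $\res_H \colon \Sp_G \to \Sp_H$ for each subgroup $H$.

\begin{lemma}\label{lem:basics}
\leavevmode
\begin{enumerate}
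\item The inflations of compact $G/N$-spectra are compact and dualisable, and they generate $\Sp_G$. For $G/N$-spectra $c$ and $Y$ with $c$ compact,
$$[c,Y]^G = \colim_{N' \leqslant N}\, [c,Y]^{G/N'},$$
and the maps in this system are injective.
\item If $H$ contains a member $N$ of $\ncal(G)$, then the right adjoint $\coind_H^G$ of $\res_H$ satisfies the projection formula and commutes with inflation from $G/N$. In particular $\coind_H^G \res_H X \simeq X \sm D(G/H_+)$.
\item If $G$ is profinite, $H$ is the intersection of a directed family of subgroups $H_i$ and $c$ is compact, then $[c,X]^H = \colim_i\, [c,X]^{H_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Inflation preserves compact objects, so the compact objects of the colimit form the colimit of the categories of compact objects. This gives the first part, where injectivity holds because geometric $N/N'$-fixed points are left inverse to inflation.

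The projection formula holds for any symmetric monoidal left adjoint between categories with compact unit that are generated by dualisable objects. Coinduction commutes with inflation for Lie groups, and this passes to $G$ by the formula in the first part.

For the last part we may assume that $X$ is compact. Each side is then the colimit over $N$ of $[c,X]^{HN/N}$, since $H_iN=HN$ for large $i$.
\end{proof}

For a normal subgroup $J$ of a Lie group, let $\Et[J]$ be the cofibre of $E\fcal_+ \to S$, where $\fcal$ is the family of subgroups that do not contain $J$. For a normal subgroup $K$ of $G$, put
$$\Et[K] = \colim_{N \in \ncal(G)} \Et[KN/N].$$
This is an idempotent algebra, so its modules form a full subcategory of $\Sp_G$.

\begin{lemma}\label{lem:geometric}
The functor $Y \mapsto Y \sm \Et[K]$ is an equivalence from $\Sp_{G/K}$ to the category of $\Et[K]$-modules in $\Sp_G$.
\end{lemma}
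\begin{proof}
For Lie groups this is \cite[II.9]{LMS86}. Hence for compact $G/K$-spectra $c$ and $d$,
$$[c,d \sm \Et[K]]^G = \colim_N\, [c, d \sm \Et[KN/N]]^{G/N} = \colim_N\, [c,d]^{G/KN} = [c,d]^{G/K}.$$
Each generator $G/L_+$ is either inflated from $G/K$ or killed by $\Et[K]$, so the functor is also essentially surjective.
\end{proof}

\begin{definition}
Let $K$ be normal in a subgroup $H$ of $G$. We write $\Phi^K_H X$ for the $H/K$-spectrum that corresponds to $\res_H X \sm \Et[K]$. The \textbf{geometric fixed points} of $X$ at $K$ are the spectrum $\phi^K X = \Phi^K_K X$.
\end{definition}

These functors are symmetric monoidal and preserve colimits. On a spectrum inflated from $G/N$, the functor $\Phi^K_H$ is the inflation of the usual functor for the images of $K$ and $H$. They compose as they do for Lie groups. In particular $\phi^{L/K}\Phi^K_H X \simeq \phi^L X$ for $K \leqslant L \leqslant H$.

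\section{Spectra with no geometric fixed points}\label{sec:examples}

We build our examples as telescopes of maps that vanish on geometric fixed points. Throughout, $K(n)$ is Morava $K$-theory at $p$, with $K(0)=H\qq$ and $K(\infty)=H\ff_p$.

\begin{definition}
A map $f$ of spectra for a compact Lie group is \textbf{invisible} if $\phi^K f$ is null for every subgroup $K$.
\end{definition}

An invisible map stays invisible after inflation, or after smashing with any spectrum. Coinduction needs a little more care.

\begin{lemma}\label{lem:coind}
Let $A$ and $K$ be subgroups of a compact Lie group $L$. If $f$ is a composite of $\dim L+1$ invisible maps of $A$-spectra, then $\phi^K \coind_A^L f$ is zero on homotopy groups.
\end{lemma}
\begin{proof}
The $K$-manifold $L/A$ is a finite $K$-CW complex of dimension at most $\dim L$, by \cite{Ill83}. Its skeleta give a filtration of the $K$-spectrum $\coind_A^L W = F_A(L_+,W)$, which is natural in $W$ and has at most $\dim L+1$ layers. A $j$-cell through $gA$ with stabiliser $J = K \cap gAg^{-1}$ contributes $\Sigma^{-j}\coind_J^K(gW)$ to layer $j$. If $J \neq K$, the Wirthm\"uller isomorphism shows that $\phi^K$ kills this term. If $J=K$, it gives $\Sigma^{-j}\phi^{g^{-1}Kg}W$. So an invisible map is zero on each layer of $\phi^K\coind_A^L W$, and hence moves each homotopy class one step along the filtration.
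\end{proof}

\begin{proposition}\label{prop:telescope}
Let $N_1 \geqslant N_2 \geqslant \cdots$ lie in $\ncal(G)$ and put $G_m=G/N_m$. Let $A_m \leqslant G_m$ be subgroups such that $A_m$ maps onto $A_{m-1}$. Suppose that $u_m \colon S \to c_m$ are maps of $A_m$-spectra such that, for every $m$,
\begin{enumerate}
\item $u_m$ is a composite of $\dim G_m+1$ invisible maps,
\item $u_1 \sm \dots \sm u_m$ has non-zero image in $\pi_0^{A_m}(c_1 \sm \dots \sm c_m \sm K(n))$.
\end{enumerate}
Then there is a $G$-spectrum $Z$ with $Z \sm K(n) \neq 0$ and $\phi^K Z=0$ for all $K$. If $G$ is profinite and the $c_m$ are connective, then $Z$ is connective.
\end{proposition}
\begin{proof}
Put $X_m = c_1 \sm \dots \sm c_m$ and $Z_m = \coind_{A_m}^{G_m} X_m$. We have maps of $G_m$-spectra
$$Z_{m-1} \longrightarrow \coind_{A_m}^{G_m} X_{m-1} \longrightarrow Z_m,$$
where the first is adjoint to the inflation of the counit and the second is coinduced from $X_{m-1} \sm u_m$. Let $Z$ be the colimit of the $Z_m$ in $\Sp_G$. By lemma \ref{lem:coind}, each map in the system $\pi_*\phi^K Z_m$ is zero, so $\phi^K Z=0$.

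The adjoints of the maps $u_1 \sm \dots \sm u_m$ are compatible maps $S \to Z_m$. Their images in
$$\pi_0^{G_m}(Z_m \sm K(n)) \cong \pi_0^{A_m}(X_m \sm K(n))$$
are non-zero, and they remain so after inflation to $G$ by lemma \ref{lem:basics}. As $S$ is compact, they define a non-zero element of $\pi_0^G(Z \sm K(n))$. For finite groups coinduction agrees with induction, which gives the last statement.
\end{proof}

\begin{corollary}\label{cor:telescope}
Let $G$ have finite dimension and let $A$ be a subgroup. Suppose that $v_m \colon S \to c_m$ are invisible maps, each defined over a Lie quotient of $A$, and that every $v_1 \sm \dots \sm v_m$ has non-zero image in $\pi_0^A(c_1 \sm \dots \sm c_m \sm K(n))$. Then the conclusions of proposition \ref{prop:telescope} hold.
\end{corollary}
\begin{proof}
Divide the $v_m$ into consecutive blocks of length $\dim G+1$, and let $u_m$ be the smash product of the maps in block $m$. Choose the $N_m$ so that the first $m$ blocks are defined over $A_m = AN_m/N_m$.
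\end{proof}

Characters give a supply of invisible maps. Let $\chi$ be a one-dimensional complex representation of a compact Lie group $A$, and let $r,s \geqslant 1$. Write $S(r\chi)$ for the unit sphere in the sum of $r$ copies of $\chi$. The projection $S(r\chi)_+ \to S^0$ and the inclusion $S^0 \to S^\chi$ give a map
$$
u(\chi,r,s) \colon S \longrightarrow F(S(r\chi)_+,S^{\chi}) \longrightarrow F(S(r\chi)_+,S^{2\chi}) \longrightarrow \cdots \longrightarrow F(S(r\chi)_+,S^{s\chi}).
$$
Each of the $s$ maps shown is invisible. Indeed, if $\chi$ is non-trivial on $K$, then the finite complex $S(r\chi)$ has no $K$-fixed points, so $\phi^K$ of each target is zero. If $\chi$ is trivial on $K$, then $S^0 \to S^\chi$ is null as a $K$-map.

Now suppose that the kernels of $\chi_1,\dots,\chi_m$ intersect trivially, so that $A$ acts freely on $Y = \prod_i S(r_i\chi_i)$. After smashing with $K(n)$, the Thom isomorphism identifies the smash product of the maps $u(\chi_i,r_i,s_i)$ with the product of Euler classes
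\begin{equation}\label{eq:euler}
e(\chi_1)^{s_1} \cdots e(\chi_m)^{s_m} \in K(n)^*(Y/A).
\end{equation}

\begin{theorem}\label{thm:examples}
In each of the following cases there is a $G$-spectrum $Z$ with $Z \sm K(n) \neq 0$ and $\phi^K Z=0$ for all subgroups $K$.
\begin{enumerate}
\item The group $G$ has infinite dimension and $0 \leqslant n \leqslant \infty$.
\item The group $G$ has an infinite pro-$p$ subgroup and $0<n<\infty$.
\item The group $G$ has a pro-$p$ subgroup that is not finitely generated and $n=\infty$.
\end{enumerate}
In the third case $Z$ can be taken to be connective if $G$ is profinite.
\end{theorem}
\begin{proof}
In the first case the Lie quotients of $G$ have unbounded rank, since the dimension of a compact Lie group is bounded in terms of its rank. Choose a tower of Lie quotients $G_m$ of rank at least $m$, with maximal tori $A_m$ such that $A_m$ maps onto $A_{m-1}$. Choose characters $\chi_m$ of $A_m$ inductively so that $(\chi_1,\dots,\chi_m)$ maps $A_m$ onto the torus $T^m$. Put $s_m = \dim G_m+1$ and $u_m = u(\chi_m,s_m+1,s_m)$. Over $T^m$, the class \eqref{eq:euler} is the top class of $\prod_i \mathbb{C}P^{s_i}$, which is non-zero. It stays non-zero on inflation to $A_m$, so proposition \ref{prop:telescope} applies. In the remaining cases we may therefore assume that $G$ has finite dimension and use corollary \ref{cor:telescope}.

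For the second case we use Zelmanov's theorem that every infinite compact group has an infinite abelian subgroup \cite[Theorem 2]{Zel92}. Thus $G$ has an infinite abelian pro-$p$ subgroup $A$. Its character group is an infinite $p$-group, so we can choose characters $\chi_1,\chi_2,\dots$ such that the first $m$ generate a group of order $p^m$. Let $\bar A_m$ be the dual quotient of $A$ and put $R_m = K(n)^*(B\bar A_m)$.

We claim that $R_m$ is concentrated in even degrees, has nilpotent augmentation ideal, and is free over $R_{m-1}$ on $1,x,\dots,x^{p^n-1}$, where $x=e(\chi_m)$. To see this, note that $\psi=\chi_m^p$ is a character of $\bar A_{m-1}$, and that $\bar A_m$ is the kernel of the character $(a,z) \mapsto z^p\psi(a)^{-1}$ of $\bar A_{m-1} \times T$. So $B\bar A_m$ is a circle bundle over $B\bar A_{m-1} \times \mathbb{C}P^\infty$, with Euler class
$$[p](x) -_F e(\psi) \in R_{m-1}[[x]].$$
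Modulo the augmentation ideal of $R_{m-1}$, this series is a unit multiple of $x^{p^n}$. The claim follows by induction from Weierstrass preparation and the Gysin sequence.

As $p^n \geqslant 2$, the class $x$ is one of the basis elements. Hence $e(\chi_1)\cdots e(\chi_m)$ is non-zero in $R_m$, by induction on $m$. Choose $r_m$ with $e(\chi_m)^{r_m}=0$ in $R_m$ and put $v_m = u(\chi_m,r_m,1)$. The sphere bundles $S(r_i\chi_i)$ have zero Euler classes, so their Gysin sequences show that $R_m$ injects into $K(n)^*(Y/\bar A_m)$. The class \eqref{eq:euler} is therefore non-zero, as required.

In the third case, let $A$ be a pro-$p$ subgroup that is not finitely generated. Its Frattini quotient is infinite, so $A$ maps onto a countably infinite product of copies of $C_p$. Consider the map of connective $C_p$-spectra
$$v \colon S \longrightarrow (C_p)_+ \longrightarrow (EC_p)_+ \longrightarrow (EC_p)_+ \sm S/p,$$
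which begins with the transfer. The target has no geometric $C_p$-fixed points, and the underlying map is the null composite $S \xrightarrow{p} S \to S/p$. So $v$ is invisible. Let $v_m$ be its inflation along coordinate $m$. The Adams isomorphism gives
$$\pi_0^{C_p^m}\big((EC_p^m)_+ \sm (S/p)^{\sm m} \sm H\ff_p\big) \cong \pi_0\big((BC_p^m)_+ \sm (S/p)^{\sm m} \sm H\ff_p\big) = \ff_p.$$
The class of $v_1 \sm \dots \sm v_m$ is the transfer of the bottom cell from the trivial group, which is a generator.
\end{proof}

\section{Reduction to pro-\texorpdfstring{$p$}{p} groups}\label{sec:reduction}

We turn to the positive results. Starting from a non-zero $G$-spectrum, we pass to smaller and smaller subquotients of $G$ while keeping it non-zero. The first step removes the identity component.

\begin{lemma}\label{lem:connected}
Let $G$ have finite dimension and let $X$ be a non-zero $G$-spectrum. There is a subgroup $H$, with identity component $H_0$, such that $\Phi^{H_0}_H X \neq 0$.
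\end{lemma}
\begin{proof}
Choose a profinite $N_0 \in \ncal(G)$. Subgroups of $G/N_0$ satisfy the descending chain condition, so there is a minimal $H \geqslant N_0$ with $\res_H X \neq 0$. For $N_0 \leqslant L < H$ we have $\res_H X \sm D(H/L_+)=0$ by lemma \ref{lem:basics}. Then $\res_H X \sm H/L_+=0$, because a dualisable object $c$ is a retract of $c \sm Dc \sm c$. Hence $\res_H X \simeq \res_H X \sm \Et\mathcal{P}$, where $\mathcal{P}$ is the family of proper subgroups of $H/N_0$.

Let $N \leqslant N_0$ lie in $\ncal(G)$. A subgroup of $H/N$ that maps onto $H/N_0$ has finite index, so it contains $H_0N/N$. Checking on geometric fixed points for the Lie group $H/N$, we see that $\Et\mathcal{P} \to \Et\mathcal{P} \sm \Et[H_0N/N]$ is an equivalence. Taking the colimit over $N$ gives $\res_H X \simeq \res_H X \sm \Et[H_0]$, so the latter is non-zero.
\end{proof}

\begin{lemma}\label{lem:dress}
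Let $G$ be profinite and let $X$ be a non-zero $p$-local $G$-spectrum. There are subgroups $K \trianglelefteq H$ such that $H/K$ is a pro-$p$ group and $\Phi^K_H X \neq 0$. If $X$ is rational, we can take $K=H$.
\end{lemma}
\begin{proof}
Choose an open subgroup $U$ and a non-zero $x \in \pi_*^U X$. By Zorn's lemma and the last part of lemma \ref{lem:basics}, there is a minimal subgroup $H \leqslant U$ on which $x$ is non-zero. We replace $x$ by its restriction to $H$. Let $H/K$ be the largest pro-$p$ quotient of $H$.

Let $N$ be open and normal in $H$, so that $H/KN$ is the largest $p$-group quotient of $H/N$. By Dress's description of idempotents (see \cite[Chapter 1]{tD79}), the $p$-local Burnside ring of $H/N$ has an idempotent $e$ whose marks are $1$ at the subgroups containing $KN/N$ and $0$ elsewhere. Comparing geometric fixed points shows that smashing with $\Et[KN/N]$ is $p$-locally the projection onto the image of $e$.

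The mark of $1-e$ at the whole group is zero, so $1-e$ is a linear combination of orbits $H/L$ with $L \neq H$. Such an orbit acts by restricting to $L$ and transferring back, so it kills $x$. Thus $ex=x$, and $x$ is non-zero in $\pi_*^H(X \sm \Et[KN/N])$. This holds for all $N$, so $x$ is non-zero in $\pi_*^H(X \sm \Et[K])$.

If $X$ is rational, we use instead the rational idempotent whose only non-zero mark is at $H/N$ itself. The same argument then applies with $K=H$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $G$ have finite dimension and let $X$ be a non-zero $p$-local $G$-spectrum. There are subgroups $K \trianglelefteq H$ such that $\Phi^K_H X \neq 0$ and $Q=H/K$ is a pro-$p$ group. Some open subgroup of $Q$ is a quotient of a pro-$p$ subgroup of $G$. If $X$ is rational, we can take $Q$ to be trivial.
\end{proposition}
\begin{proof}
Apply lemma \ref{lem:connected}, and then apply lemma \ref{lem:dress} to the resulting group of components. This gives $H$ and $K$. Let $N_0 \in \ncal(G)$ be profinite. The quotient of $Q$ by the image of $H \cap N_0$ is both profinite and Lie, so this image is open. It is a pro-$p$ group, so it is also the image of a Sylow $p$-subgroup of $H \cap N_0$.
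\end{proof}

\section{Pro-\texorpdfstring{$p$}{p} groups and free spectra}\label{sec:free}

Now we reduce from a pro-$p$ group to the Weyl group of a single subgroup. This step holds for all spectra; the coefficients enter only in lemma \ref{lem:free}.

\begin{definition}
Let $W$ be a profinite group. A $W$-spectrum $Y$ is \textbf{free} if the map $Y \sm E(W/V)_+ \to Y$ is an equivalence for arbitrarily small open normal subgroups $V$.
\end{definition}

We need some notation for isotropy separation. Let $M$ be a subgroup of a finite group. Put $a(M)=\Et\fcal$, where $\fcal$ is the family of subgroups containing no conjugate of $M$. Put $b(M)=E\fcal'_+$, where $\fcal'$ is the family of subgroups contained in a conjugate of $M$. Then $g(M)=a(M) \sm b(M)$ has non-zero geometric fixed points only at the conjugates of $M$. The sphere has a finite filtration with quotients $g(M)$, so a spectrum that is killed by every $g(M)$ is zero. This remains true after inflation.

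\begin{theorem}\label{thm:isolate}
Let $Q$ be a pro-$p$ group in which every subgroup is finitely generated, and let $X$ be a non-zero $Q$-spectrum. There is a subgroup $K$, with normaliser $P$, and a $Q$-spectrum $Z$ such that $\Phi^K_P(X \sm Z)$ is a non-zero free $P/K$-spectrum.
\end{theorem}
\begin{proof}
As $Q$ is finitely generated, it has a basis $N_1 \geqslant N_2 \geqslant \cdots$ of open normal subgroups. Put $Q_i=Q/N_i$ and write $K_i$ for the image in $Q_i$ of a subgroup $K$. The set $\Sub(Q)$ of subgroups is the limit of the finite sets $\Sub(Q_i)$, so it is a compact Hausdorff space. The proof has four steps.

\medskip\noindent\emph{Step 1: a support for $X$.}
Define a closed, conjugation-invariant subset of $\Sub(Q)$ by
$$B = \{ K \mid X \sm g(K_i) \neq 0 \text{ for all } i \}.$$
Let $M \leqslant Q_i$ and $L \leqslant Q_j$ with $j \geqslant i$. Then $g(M) \sm g(L)$ is equivalent to $g(L)$ if the image of $L$ is conjugate to $M$, and is zero otherwise. So if $X \sm g(L)$ is non-zero, the same holds for the images of $L$. Conversely, if $X \sm g(M)$ is non-zero, then some $L \leqslant Q_{i+1}$ with image $M$ has $X \sm g(L) \neq 0$. Repeating this and passing to the limit gives
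\begin{equation}\label{eq:support}
X \sm g(M) \neq 0 \quad \Longleftrightarrow \quad M=K_i \text{ for some } K \in B.
\end{equation}
In particular $B$ is not empty.

\medskip\noindent\emph{Step 2: a part of $B$ with no inclusions.}
Let $d(K)$ be the minimal number of generators of $K$. It is finite by hypothesis and is the maximum of the numbers $d(K_i)$. So the sets $\{K \in B \mid d(K) \leqslant r\}$ are closed and cover $B$. By the Baire category theorem, $d$ is bounded on some non-empty open subset $O$ of $B$. Choose $J \in O$ with $d(J)$ as large as possible. Choose $k$ so large that $d(J_k)=d(J)$ and every $K \in B$ with $K_k=J_k$ lies in $O$. Put
$$B' = \{ K \in B \mid K_k \text{ is conjugate to } J_k \}.$$
For $K \in B'$ we have $d(J) = d(K_k) \leqslant d(K) \leqslant d(J)$. Hence $d(K_i)=d(J)$ for all $i \geqslant k$.

For $i \geqslant k$, let $\acal_i = \{K_i \mid K \in B'\}$. We claim that no member of $\acal_i$ properly contains another. Suppose that $M \leqslant M'$ both lie in $\acal_i$. Their images in $Q_k$ are nested and have the same order, so they are equal. The map from $M'$ to this image does not change $d$, so its kernel lies in the Frattini subgroup of $M'$. Thus $M$ and the Frattini subgroup together generate $M'$, and $M=M'$.

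\medskip\noindent\emph{Step 3: localising at one subgroup.}
Put $X' = X \sm g(J_k)$, which is non-zero. By \eqref{eq:support}, for $i \geqslant k$ and $L \leqslant Q_i$ we have $X' \sm g(L)=0$ unless $L \in \acal_i$. The map
$$X' \longrightarrow \prod_{(M) \subseteq \acal_i} X' \sm a(M),$$
with one factor for each conjugacy class, is therefore an equivalence. Indeed, after smashing with $g(L)$ both sides vanish if $L \notin \acal_i$, and if $L \in \acal_i$ then step 2 shows that only the factor for $(L)$ survives.

Choose a non-zero map $z \colon c \to X'$ with $c$ compact. For each $i \geqslant k$, there is some $M \in \acal_i$ such that $z$ is non-zero in $X' \sm a(M)$. If $M \in \acal_{i+1}$ has this property then so does its image $\bar M \in \acal_i$, because $S \to a(M)$ factors through $a(\bar M)$. An inverse limit of non-empty finite sets is non-empty, so there is a subgroup $K$ such that $K_i$ has this property for all $i \geqslant k$. Put
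$$Z = g(J_k) \sm \colim_i a(K_i), \qquad X'' = X \sm Z.$$
Then $z$ is non-zero in $X''$, since $c$ is compact.

For $i \geqslant k$ we have $X'' \simeq X'' \sm a(K_i)$. By step 2 again, $X'' \sm g(L)=0$ for every $L \leqslant Q_i$ not conjugate to $K_i$. We record the consequence that we need.
\begin{itemize}
\item[$(*)$] For $i \geqslant k$, a map of $Q_i$-spectra that is an equivalence on $\phi^{K_i}$ becomes an equivalence after smashing with $X''$.
\end{itemize}

\medskip\noindent\emph{Step 4: passing to the Weyl group.}
Let $P_i$ be the normaliser of $KN_i$ in $Q$. These open subgroups decrease, and their intersection is the normaliser $P$ of $K$. Consider the unit map
$$S \longrightarrow \coind_{P_i/N_i}^{Q_i} \Et[K_i].$$
The geometric $K_i$-fixed points of the target have one sphere for each coset $qP_i$ such that $q^{-1}K_iq$ lies in $P_i/N_i$ and contains $K_i$. Only the identity coset qualifies, so $(*)$ applies. By the projection formula, the map
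$$[c,X'']^Q \longrightarrow [c, X'' \sm \Et[K_i]]^{P_i}$$
is an isomorphism for each $i \geqslant k$. By lemma \ref{lem:basics}, the colimit of the right hand side is $[c,X'' \sm \Et[K]]^P$. So $z$ is non-zero in this group, and $Y=\Phi^K_P X''$ is non-zero.

Finally, $(*)$ also applies to $b(K_i) \to S$. Let $W_i$ be the quotient by $K_i$ of the image of $P$ in $Q_i$. The $K_i$-fixed points of the space $E\fcal'$ that defines $b(K_i)$ form a contractible free $W_i$-space. Applying $\Phi^K_P$, we find that $Y \sm (EW_i)_+ \to Y$ is an equivalence. The groups $W_i$ are cofinal among the finite quotients of $P/K$, so $Y$ is free.
\end{proof}

It remains to decide whether a free spectrum is detected by its underlying spectrum $\phi^1 Y$. The following argument is adapted from \cite[Section 4.1]{CM21}.

\begin{lemma}\label{lem:free}
Let $W$ be a pro-$p$ group with an open subgroup of finite cohomological dimension. Let $Y$ be a free $W$-spectrum that is an $H\ff_p$-module. If $\phi^1 Y=0$, then $Y=0$.
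\end{lemma}
\begin{proof}
Choose an open normal subgroup $U$ of finite cohomological dimension $d$ such that $Y \simeq Y \sm E(W/U)_+$. Then $Y$ is built from copies of $Y \sm W/U_+$, so it is enough to show that $\res_U Y=0$. This restriction is again free, so we may assume that $W=U$.

For $V$ open and normal, let $\iota_V \colon I_V \to S$ be the fibre of $S \to D(W/V_+)$. For compact $c$, lemma \ref{lem:basics} gives
$$[c, Y \sm \colim_V D(W/V_+)]^W = \colim_V\, [c,Y]^V = [\phi^1 c, \phi^1 Y] = 0.$$
So $Y \sm \colim_V I_V \to Y$ is an equivalence, and hence so is $\colim_V Y \sm I_V^{\sm(d+1)} \to Y$. Every map from a compact object to $Y$ therefore factors through $Y \sm \iota_V^{\sm(d+1)}$ for some $V$. We show that these maps are null.

For a finite group $F$, the $H\ff_p$-modules in free $F$-spectra form the derived category of $\ff_p[F]$. In the derived category of $\ff_p[W/V]$, the object given by $I_V$ is $\Sigma^{-1}M$, where $M$ is the module of functions $W/V \to \ff_p$ modulo constants. So $\iota_V^{\sm(d+1)}$ determines a class in
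$$H^{d+1}\big(W/V; \Hom(M^{\otimes(d+1)},\ff_p)\big).$$
Since $W$ has cohomological dimension $d$, this class inflates to zero on $W/V'$ for all sufficiently small $V'$. For such $V'$, the map $E(W/V')_+ \sm H\ff_p \sm \iota_V^{\sm(d+1)}$ is null. We can choose $V'$ so that $Y$ is a retract of $Y \sm E(W/V')_+ \sm H\ff_p$, and then $Y \sm \iota_V^{\sm(d+1)}$ is null.
\end{proof}

We recall some facts about $p$-adic analytic pro-$p$ groups from \cite{DDMS99} and \cite{Laz65}. They are finitely generated, and they have open subgroups of finite cohomological dimension. Subgroups and quotients of such groups are again $p$-adic analytic, as is any pro-$p$ group with a $p$-adic analytic open subgroup.

\begin{corollary}\label{cor:analytic}
For a $p$-adic analytic pro-$p$ group $Q$, geometric fixed points detect $H\ff_p$-modules.
\end{corollary}
\begin{proof}
Let $X$ be a non-zero $H\ff_p$-module and take $K$, $P$ and $Z$ as in theorem \ref{thm:isolate}. Lemma \ref{lem:free} applies to the $P/K$-spectrum $\Phi^K_P(X \sm Z)$, so its underlying spectrum $\phi^K X \sm \phi^K Z$ is non-zero. Hence $\phi^K X \neq 0$.
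\end{proof}

\section{The proof}\label{sec:proof}

We can now put the two halves together.

\begin{proof}[Proof of theorem \ref{thm:A}]
We begin with the negative statements. If $K(n)_*E \neq 0$, then $K(n) \sm E$ is a non-empty wedge of suspensions of $K(n)$. So for a spectrum $Z$ as in theorem \ref{thm:examples}, the $E$-module $Z \sm E$ is non-zero and has no geometric fixed points. By the nilpotence theorem \cite[Theorem 3]{HS98}, a non-zero $p$-local ring spectrum has $K(n)_*E \neq 0$ for some $0 \leqslant n \leqslant \infty$. The first case of theorem \ref{thm:examples} thus deals with groups of infinite dimension. The second case gives the negative half of part 2. If $E$ is an $H\zz$-algebra that is not rational, then $E/p$ is a non-zero $H\ff_p$-module, so $K(\infty)_*E \neq 0$. The third case then gives the negative half of part 3.

Now let $G$ have finite dimension and let $X$ be a non-zero $E$-module. Proposition \ref{prop:reduction} gives a pro-$p$ group $Q=H/K$ and a non-zero $Q$-spectrum $\Phi^K_H X$. Its geometric fixed points are among those of $X$, so it is enough to show that one of them is non-zero.

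If $E$ is rational, we can take $Q$ to be trivial, which proves part 1. If $G$ has no infinite pro-$p$ subgroup, then $Q$ is finite and geometric fixed points detect all $Q$-spectra. This completes part 2.

For part 3, if $X/p=0$ then $X$ is rational and part 1 applies. Otherwise we may replace $X$ by the $H\ff_p$-module $X/p$ before choosing $Q$. The hypothesis on $G$ implies that $Q$ is $p$-adic analytic, and corollary \ref{cor:analytic} finishes the proof.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:B}]
A $G$-spectrum is zero if and only if all of its $p$-localisations are, and geometric fixed points commute with localisation. So the first statement is theorem \ref{thm:A} for the $p$-local spheres.

Let $G$ be profinite with $p$-adic analytic Sylow $p$-subgroups for all $p$, and let $X$ be bounded below with no geometric fixed points. Part 3 of theorem \ref{thm:A}, applied at each prime, gives $X \sm H\zz=0$. The fibre of $S \to H\zz$ is built from cells of positive dimension with trivial action. Hence $X$ and $X \sm H\zz$ have the same lowest homotopy Mackey functor, and so $X=0$. The last statement is the third case of theorem \ref{thm:examples}.
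\end{proof}

\section{Rational Mackey functors and the Adams short exact sequence}\label{sec:mackey}

In this section $G$ is profinite and everything is rational. Let $\ocal_G$ be the category of finite wedges of orbits $G/H_+$, for $H$ open, with stable homotopy classes of maps. It is the colimit of the categories $\ocal_{G/N}$. A Mackey functor is an additive contravariant functor from $\ocal_G$ to $\qq$-modules. The homotopy category of rational $G$-spectra is the derived category of Mackey functors, by \cite[Section 2]{Bar11} or \cite{BS24}.

\begin{proposition}\label{prop:upper}
If $G$ has weight $\aleph_n$, then every rational Mackey functor has injective dimension at most $n+1$.
\end{proposition}
\begin{proof}
Rational Mackey functors for a finite group form a semisimple category \cite[Appendix A]{GM95}. Each map $f$ in $\ocal_G$ comes from a finite quotient, so there is a map $h$ with $fhf=f$. It follows that every finitely generated subfunctor of a representable functor $P$ is a direct summand.

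Let $I$ be any subfunctor of $P$. It is the directed union of its finitely generated subfunctors $I_\alpha$, of which there are at most $\aleph_n$. So $P/I$ is the directed colimit of the projectives $P/I_\alpha$, and
$$\Ext^s(P/I,M) \cong {\lim_\alpha}^s \Hom(P/I_\alpha,M).$$
Derived limits over a directed set of cardinality at most $\aleph_n$ vanish for $s>n+1$, see \cite{Mit73}. The result follows from Baer's criterion.
\end{proof}

For the lower bound we use the rational Burnside ring $A(G)$, which is the ring of self maps of $G/G_+$ in $\ocal_G$. A set of commuting idempotents $e_\alpha$ is \textbf{independent} if $\prod_{\alpha \in I} e_\alpha \prod_{\beta \in J}(1-e_\beta) \neq 0$ for all disjoint finite sets $I$ and $J$. Osofsky \cite{Oso70} proved that the ideal generated by an independent set of cardinality $\aleph_n$ has projective dimension $n$.

\begin{lemma}\label{lem:independent}
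Let $\kappa$ be an uncountable regular cardinal, no larger than the weight of $G$. Then $A(G)$ contains an independent set of $\kappa$ idempotents.
\end{lemma}
\begin{proof}
We choose open normal subgroups $N_\alpha$, for $\alpha<\kappa$, by recursion. Put $K_\alpha = \bigcap_{\beta<\alpha}N_\beta$. By compactness, an open subgroup containing $K_\alpha$ contains a finite intersection of these $N_\beta$. So fewer than $\kappa$ open subgroups contain $K_\alpha$, and we can choose $N_\alpha$ not to contain it.

The subgroup $M_\alpha=N_\alpha K_\alpha$ is open. If $\alpha$ is a limit ordinal, the same argument shows that $M_\alpha$ contains $K_\beta$ for some $\beta<\alpha$. By Fodor's lemma, one value of $\beta$ serves for $\kappa$ values of $\alpha$. Fewer than $\kappa$ open subgroups contain this $K_\beta$, so $M_\alpha$ takes a constant value $M$ on a set $T$ of cardinality $\kappa$.

For $\alpha \in T$, the subgroup $K_\alpha$ of $M$ maps onto the non-trivial group $M/N_\alpha$ and lies in all earlier $N_\beta$. By induction on the largest index, $M$ maps onto $\prod_{\alpha \in F} M/N_\alpha$ for each finite $F \subset T$.

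Let $e_\alpha$ be the idempotent of $A(G/N_\alpha)$ supported at the trivial group. Its mark at an open subgroup $L$ of $G$ is $1$ if $L \leqslant N_\alpha$ and is $0$ otherwise. For disjoint finite subsets $I$ and $J$ of $T$, the subgroup $M \cap \bigcap_{\alpha \in I}N_\alpha$ is contained in no $N_\beta$ with $\beta \in J$. So $\prod_{I} e_\alpha \prod_{J}(1-e_\beta)$ has mark $1$ there.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:C}]
The ring $A(G)$ is a directed colimit of finite products of copies of $\qq$, so all of its modules are flat. Evaluation at $G/G$ has the left adjoint
$$M \longmapsto \ocal_G(-,G/G_+) \otimes_{A(G)} M.$$
This functor is exact, preserves projectives and is right inverse to evaluation, so it preserves all $\Ext$ groups. The injective dimension of Mackey functors is therefore at least the global dimension of $A(G)$.

As $G$ is infinite, $A(G)$ has infinitely many idempotents and is not semisimple. If the weight is at least $\aleph_n$ with $n \geqslant 1$, then lemma \ref{lem:independent} and Osofsky's theorem give an ideal of projective dimension $n$, and the quotient by this ideal has projective dimension $n+1$. Together with proposition \ref{prop:upper}, this proves the first statement.

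The group $G$ is second countable exactly when it has weight $\aleph_0$. The injective dimension is then one, so every complex of Mackey functors is equivalent to its homology, and the short exact sequence follows. Otherwise there are Mackey functors $M$ and $M'$ with
$$[HM,\Sigma^2HM']^G = \Ext^2(M,M') \neq 0,$$
whereas both ends of the sequence vanish for this pair of spectra.
\end{proof}

The conjecture of \cite{BS24} predicts infinite dimension whenever $\Sub(G)$ has finite Cantor--Bendixson rank and a non-empty perfect subset. This is the case for $G=\zz_p \times \zz_p$, where the open subgroups are isolated and the rest form a Cantor set. By theorem \ref{thm:C} the dimension is one.

The formula of \cite{BS24} gives dimension $r-1$ when $\Sub(G)$ is scattered of rank $r$. It agrees with theorem \ref{thm:C} for $\zz_p$, but gives $2$ for $\zz_p \times \zz_q$ with $p \neq q$. The corresponding formula of \cite{Sug18} for sheaves of $\qq$-modules can be tested directly. In a second countable profinite space, every open set is a disjoint union of compact open sets and so has no higher sheaf cohomology. By Baer's criterion, all sheaves on such a space have injective dimension at most one, whatever its rank.

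\section{Relation to \texorpdfstring{$\zz_p$}{Z\_p}, Galois groups and solenoids}\label{sec:relations}

For $G=\zz_p$ the counterexample can be written in one line. Let $\chi_m$ be a character with kernel $p^m\zz_p$. The maps $u(\chi_i,p^i,1)$ define a telescope of finite $\zz_p$-spectra
$$Z = \colim_m\ \bigwedge_{i=1}^m F\big(S(p^i\chi_i)_+, S^{\chi_i}\big).$$
All of its geometric fixed points vanish, but the proof of theorem \ref{thm:examples} shows that $Z \sm K(1) \neq 0$. Thus detection fails already for modules over $K$-theory. On the other hand $Z \sm H\zz=0$ by theorem \ref{thm:A}, and $Z$ is not bounded below. The difference comes from the Euler class of $\chi_m$. In $K(1)$-cohomology it is a unit multiple of the $p$th power of the Euler class of $\chi_{m+1}$, and it survives every inflation. In mod $p$ cohomology it dies on $\zz/p^{m+1}$.

The same behaviour occurs for every infinite compact $p$-adic Lie group, including $GL_n(\zz_p)$ and the Morava stabiliser groups. A map between bounded below spectra for these groups can be tested on geometric fixed points, while a general map cannot.

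Now let $G$ be the absolute Galois group of a field. By the Artin--Schreier theorem its finite subgroups have order at most two, so all of its Sylow subgroups are finite only if $G$ itself has order at most two. Geometric fixed points therefore detect $G$-spectra exactly when the field is separably closed or real closed. For the field $\qq$, the group maps onto an infinite product of copies of $C_2$, so detection fails even for connective spectra. Rationally there is no such difficulty: geometric fixed points detect, and theorem \ref{thm:C} shows that a spectrum is determined by its homotopy Mackey functors.

Connected groups show the same range of behaviour. For an infinite product of circles, or of copies of $SU(2)$, detection fails rationally. So the geometric fixed points alone cannot detect the objects of an algebraic model for these groups. The $p$-adic solenoid, dual to $\zz[1/p]$, has dimension one and contains $\zz_p$. Its geometric fixed points detect rational spectra and $H\zz$-modules, but not all spectra. Finally, the solenoid dual to the group of rationals with square-free denominator has no infinite pro-$p$ subgroup. It is a connected group, not a Lie group, for which the Whitehead theorem holds in full.

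\end{document}
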